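# Resonance enhanced atomic spin-orbit coupling without Floquet heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modulated gradient magnetic field (GMF) gives trapped atoms a spin-orbit coupling (SOC) that grows near the trap resonance. This enhancement has been established only without spin flips, where it can be gauged away, and the same drive heats a spin mixture through collisions. We show that both defects disappear if the GMF rotates together with the trap and a continuous radio-frequency field is added. The Floquet Hamiltonian of $N$ interacting atoms is then known exactly, and the energy absorbed from the drive stays bounded at all times. It contains a Raman-type SOC at least twice as strong as that from linear modulation at the same peak gradient. The remaining effect of the GMF on the low-lying levels becomes negligible near resonance, for any $N$ and any repulsive interaction. The one-dimensional SOC gas with contact interactions is obtained as a limit.

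---

A periodic drive usually heats an interacting system without end. Steady rotation is the familiar exception. Water in a spinning bucket settles into equilibrium, and once it turns with the walls no more work is done on it [1]. Rotation also has resonances. When a shaft turns near its bending frequency, a slight imbalance causes a large deflection, which is static for an observer turning with the shaft. A rotating drive can thus be resonant without being dissipative.

This work applies that observation, theoretically, to spin-orbit coupling (SOC) in neutral atoms. SOC underlies topological bands and unconventional superfluids. Their simulation requires a coupling that is strong and that leaves an interacting gas cold.

The standard source of atomic SOC is a pair of Raman beams [2]. Its strength is limited by the photon recoil, and it brings heating by spontaneous emission. A time-periodic gradient magnetic field (GMF) avoids both restrictions [3–5]. Wu *et al.* [6] found that modulating the GMF at a frequency $\omega$ near the trap frequency $\omega_0$ multiplies the SOC strength by $\zeta=1/(1-\omega_0^2/\omega^2)$. They observed an almost ten-fold gain in a spin-polarized condensate.

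Shteynas *et al.* [7] later added radio-frequency (rf) pulses to a modulated GMF and observed the recoil of a spin flip. They also identified two difficulties. Without spin flips, the coupling of Refs. [5,6] can be removed by a gauge transformation. In addition, the spin components collide with a micromotion velocity that is fixed by the SOC strength. The estimated heating rate of a condensate grows as the cube of that strength, so a ten-fold gain would cost three orders of magnitude. Reference [7] suggested a rotating force with rf pulses as a route to larger recoils. Burba *et al.* [8] showed that slow switching removes the micromotion from the final state of a noninteracting atom, but did not treat collisions. A static gradient also yields SOC for one trapped atom after position and momentum are exchanged [9], although without resonant gain and with nonlocal interactions.

Here the resonant gain is kept while both difficulties are removed. The GMF and the trap rotate together, and the rf field stays on. We use two known ingredients: the normal modes of a rotating anisotropic trap [10], and the narrow channel of heavy particles that forms when the rotation frequency equals the weaker trap frequency [11]. The new elements are the SOC that a co-rotating GMF produces in this channel and the many-body bounds on it.

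Consider $N$ bosons or fermions of mass $m$ and spin $F$ in the plane $z=0$. With $\mathbf e(t)=(\cos\omega t,\sin\omega t,0)$, the field

$$\mathbf B=[B_0+B'\,\mathbf e(t)\cdot\mathbf r]\,\hat z+B'z\,\mathbf e(t)$$

has no divergence or curl, and its second term vanishes in the plane. Let $f=g_F\mu_BB'>0$ and $k_{\rm so}=f/\hbar\omega$, as in Ref. [6]. In the spin frame of a circularly polarized rf field,

$$H(t)=\sum_{i=1}^N\Big[\frac{\mathbf p^2}{2m}+V(x_t,y_t)+fx_tF_z+h_s\Big]_i+W. \tag{1}$$

Here $x_t=x\cos\omega t+y\sin\omega t$ and $y_t=y\cos\omega t-x\sin\omega t$. The term $h_s=\hbar\Omega F_x+\hbar\Delta F_z+qF_z^2$ contains the Rabi frequency, the detuning and the quadratic Zeeman shift. The interaction $W$ conserves the total $F_z$ and the total orbital angular momentum $L_z$, and may be arbitrarily strong. We obtain four results.

(i) The evolution operator is exactly

$$U(t)=e^{-i\omega tL_z/\hbar}\,e^{-iKt/\hbar},\qquad K=H(0)-\omega L_z . \tag{2}$$

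Suppose that, for some constants $\alpha,\beta>0$ and $v_0$,

$$V-\tfrac12m\omega^2r^2\ge\tfrac12m(\alpha x^2+\beta y^2)-v_0,\qquad W\ge-Nv_0 . \tag{3}$$

Then the kinetic energy and the total work done by the drive never exceed $A\langle K\rangle+BN$, where $A$ and $B$ depend on neither $N$ nor $t$. Eigenstates and thermal states of $K$ absorb no energy at all. The trap need not be harmonic.

(ii) Let $V=m(\omega_x^2x^2+\omega_y^2y^2)/2$, with $\alpha=\omega_x^2-\omega^2>0$ and $\beta=\omega_y^2-\omega^2\ge0$. Let $s$ be the unique nonnegative root of $s[\alpha+2\omega(2\omega+s)]=\beta(2\omega+s)$, and define

$$c=2\omega+s,\qquad D=\alpha+c^2,\qquad \epsilon^2=\frac{\alpha}{c^2},\qquad \ell^2=\frac{\hbar c}{mD}. \tag{4}$$

The motion of each atom separates into a slow canonical pair $(Y,P)$ and a fast oscillator $a$. After dropping the zero-point energy of the latter, one has exactly $K=K_0+C$, with

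$$K_0=\sum_i\,[h+\hbar\nu\,a^\dagger a]_i+W,\qquad C=g\sum_i\,[(a+a^\dagger)F_z]_i, \tag{5}$$

$$h=\frac{(P+\hbar kF_z)^2}{2m_*}+\frac12m_*\nu_0^2Y^2+h_s-E_kF_z^2 . \tag{6}$$

Equation (6) is the Hamiltonian of the Raman scheme, including its spin-flip term, with recoil energy $E_k=\hbar^2k^2/2m_*$. The SOC strength is

$$k=\frac{fc}{\hbar\alpha}=\Big(2+\frac s\omega\Big)|\zeta|\,k_{\rm so}, \tag{7}$$

where $\zeta$ is the factor of Ref. [6] at $\omega_0=\omega_x$. The other parameters are

$$m_*=\frac{mD}{\alpha},\quad \nu^2=\alpha+2\omega c,\quad \nu_0^2=\frac{\alpha s}{c},\quad g^2=\epsilon^2\hbar\nu E_k . \tag{8}$$

For $\omega=\omega_y$ we have $s=\nu_0=0$. The atoms then move freely along a channel, and $k=2|\zeta|k_{\rm so}$.

(iii) Let $W\ge0$, with hard cores allowed. Denote by $E_n$ and $E_n^0$ the $n$th min–max levels of $K$ and $K_0$. Let $e_0$ be the bottom of the spectrum of $h$, and put $u_n=E_n^0/N-e_0$. Then, for all $N$ and $n$,

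$$\frac{|E_n-E_n^0|}{N}\le\eta+2\sqrt{\eta u_n},\qquad \eta=\epsilon^2F^2E_k . \tag{9}$$

Equations (4) and (7) give $\epsilon^2\le k_{\rm so}/2k$. For levels with $u_n$ of order $E_k$, the relative error therefore vanishes as the enhancement grows, uniformly in $N$.

(iv) Use units $\hbar=k=E_k=1$. Fix $N$, $h_s$, $\nu_0>0$ and $\gamma\ge0$, and let $E_n^{\rm 1D}$ be the levels of

$$H_{\rm 1D}=\sum_ih_i+\gamma\sum_{i<j}\delta(Y_i-Y_j). \tag{10}$$

For all sufficiently small $\epsilon$ and $\ell$, there are a trap, a gradient and a repulsive pair potential with range of order $\ell$ such that

$$E_n=E_n^{\rm 1D}+O(\epsilon^2)+O(\ell^{1/4}). \tag{11}$$

The constants depend on $n$ and on the fixed data. Every dimensionless parameter of the repulsive contact model can thus be reached without Floquet heating.

Before deriving these statements, we recall why the earlier theory does not give them. In Ref. [6] the force $fF_z\sin\omega t$ acts along a fixed axis. For $\Omega=0$ and $W=0$, each spin component is a forced oscillator. Its propagator over one period is that of

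$$H_{\rm eff}=\frac{(p_x-\zeta\hbar k_{\rm so}F_z)^2}{2m}+\frac12m\omega_0^2x^2+\frac{\zeta\hbar^2k_{\rm so}^2}{4m}F_z^2 \tag{12}$$

in our notation. Spin flips and collisions couple these oscillators while they move through one another, and the solution is lost. A change of frame does not repair this. A linear drive is the sum of two counter-rotating drives, and only one of them can be made static. We keep only that one.

To prove (i), put $R(t)=e^{-i\omega tL_z/\hbar}$. Then $RxR^\dagger=x_t$ and $RyR^\dagger=y_t$, while $\mathbf p^2$, $W$ and the spin are unchanged. Hence $H(t)=RH(0)R^\dagger$, and substituting $\psi=R\tilde\psi$ in the Schrödinger equation gives Eq. (2). Since $R(2\pi/\omega)=1$, $K$ is an exact Floquet Hamiltonian. With $\pi_x=p_x+m\omega y$ and $\pi_y=p_y-m\omega x$, it reads

$$K=\sum_i\Big[\frac{\boldsymbol\pi^2}{2m}+V-\frac12m\omega^2r^2+fxF_z+h_s\Big]_i+W . \tag{13}$$

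Using Eq. (3) and $|fxF_z|\le m\alpha x^2/4+f^2F^2/m\alpha$, we find

$$\sum_i\Big[\frac{\boldsymbol\pi^2}{2m}+\frac{m\alpha x^2}{4}+\frac{m\beta y^2}{2}\Big]_i\le K+N\Big(2v_0+\|h_s\|+\frac{f^2F^2}{m\alpha}\Big). \tag{14}$$

The mean of the right side is conserved in the rotating frame. This bounds $\sum_i\langle\boldsymbol\pi_i^2\rangle$ and $\sum_i\langle r_i^2\rangle$, which are the same in both frames. The inequalities

$$\mathbf p^2\le2\boldsymbol\pi^2+2m^2\omega^2r^2,\qquad \pm\omega L_z\le\sum_i\Big[\frac{\mathbf p^2}{2m}+\frac12m\omega^2r^2\Big]_i$$

then bound the kinetic energy and $\langle L_z\rangle$. Finally, $\langle H(t)\rangle_t=\langle K\rangle+\omega\langle L_z\rangle_t$, so the work done is $\omega(\langle L_z\rangle_t-\langle L_z\rangle_0)$. It is bounded in general, and it vanishes for any state that commutes with $K$. Undoing the rf frame adds only a bounded term proportional to $\sum_iF_{z,i}$, which is also constant in such states. This proves (i).

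The physical reason is simple. At $\Omega=0$, the component $m_F$ sits at $x=-fm_F/m\alpha$ in the rotating frame, so its orbit radius equals the oscillation amplitude in Ref. [6]. All components, however, share the rigid velocity field $\omega\hat z\times\mathbf r$. The drive gives them no relative velocity at the points where they meet.

To prove (ii), introduce the momenta

$$\Pi=p_x+m(\omega+s)y,\qquad P=p_y+m(\omega+s)x . \tag{15}$$

They differ from $p_x,p_y$ by a gauge transformation and satisfy $\pi_x=\Pi-msy$ and $\pi_y=P-mcx$. Put $b=c/mD=\ell^2/\hbar$. The equation defining $s$ is equivalent to $m(\beta+s^2)=s/b$. The spin-independent part of the bracket in Eq. (13) is therefore

$$\begin{aligned}&\Big[\frac{P^2}{2m}-cxP+\frac{mD}{2}x^2\Big]+\Big[\frac{\Pi^2}{2m}-sy\Pi+\frac{s}{2b}y^2\Big]\\&\qquad=\frac{\alpha P^2}{2mD}+\frac{mD}{2}\xi^2+\frac{\nu^2\Pi^2}{2mD}+\frac{s}{2b}Y^2,\end{aligned} \tag{16}$$

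where $\xi=x-bP$, $Y=y-b\Pi$, and we used $D-sc=\nu^2$. The pairs $(\xi,\Pi)$ and $(Y,P)$ are canonical and commute with each other, since they follow from $(x,\Pi)$ and $(y,P)$ by conjugation with $e^{-ib\Pi P/\hbar}$.

The first pair is an oscillator of frequency $\nu$, with $\xi=\sqrt{\hbar\nu/2mD}\,(a+a^\dagger)$. The second has mass $m_*$ and frequency $\nu_0$. The gradient term splits as

$$fxF_z=fb\,PF_z+f\xi F_z .$$

The first part is the SOC, and completing the square gives Eq. (6) with $\hbar k=m_*fb=fc/\alpha$. The second part gives $C$, with $g^2=f^2\hbar\nu/2mD=\epsilon^2\hbar\nu E_k$. Since $|\zeta|=\omega^2/\alpha$, Eqs. (5)–(8) follow. In an axisymmetric trap only the GMF has to rotate. There $s=\omega_0-\omega$ and $\hbar k=f/(\omega_0-\omega)$, which tends to the static result of Ref. [9] as $\omega\to0$.

To prove (iii), take $\theta>0$ and $Z=\sqrt{\theta\hbar\nu}\,a\mp gF_z/\sqrt{\theta\hbar\nu}$ for each atom. Summing $Z^\dagger Z\ge0$ over the atoms gives

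$$\pm C\le\theta\hbar\nu\,\mathcal N+N\eta/\theta,\qquad \mathcal N=\sum_ia_i^\dagger a_i . \tag{17}$$

Because $h\ge e_0$ and $W\ge0$, we have $\hbar\nu\mathcal N\le K_0-Ne_0$. Thus

$$(1-\theta)(K_0-Ne_0)-\frac{N\eta}{\theta}\le K-Ne_0\le(1+\theta)(K_0-Ne_0)+\frac{N\eta}{\theta}.$$

For $\theta\le1$, the min–max principle [12] yields $|E_n-E_n^0|\le N(\theta u_n+\eta/\theta)$. The choice $\theta=\sqrt{\eta/(\eta+u_n)}$ gives Eq. (9). Only the positivity of $W$ was used, so $W$ may also include walls or a positive anharmonic potential. Equation (9) is an equality at the bottom of the spectrum for $N=1$, $\beta=0$ and $h_s=0$.

The same inequality shows that this SOC cannot be gauged away. Consider one atom in the channel $\beta=0$, where $P$ is conserved. Let $\mathcal E(P)$ and $\mathcal E_0(P)$ be the lowest eigenvalues of $K$ and $h$ at fixed $P$. Equation (17) with $\theta=1$, together with a trial state in the oscillator vacuum, gives

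$$\mathcal E_0(P)-\eta\le\mathcal E(P)\le\mathcal E_0(P) \tag{18}$$

for all $P$ and $\Omega$. Now take $F=1/2$, $\Delta=q=0$, $\Omega>0$ and $\lambda=\hbar\Omega/E_k<1-\epsilon$. With $\sigma^2=(2P/\hbar k)^2+\lambda^2$ and $\sigma>0$,

$$\mathcal E_0=\tfrac14E_k[(\sigma-1)^2-1-\lambda^2],\qquad \eta=\tfrac14\epsilon^2E_k .$$

By Eq. (18), every global minimum $P_*$ of the exact band has $|\sigma-1|\le\epsilon$, that is,

$$0<(1-\epsilon)^2-\lambda^2\le\Big(\frac{2P_*}{\hbar k}\Big)^2\le(1+\epsilon)^2-\lambda^2 . \tag{19}$$

The band is even in $P$, as follows by reversing $P$, $a$ and $F_z$ together. It therefore has minima at $\pm P_*\neq0$, whose separation grows with the enhanced $k$. For $\Omega\ne0$ the spin components cannot be shifted separately in momentum without destroying momentum conservation, so this separation is physical. The spin-flip gap also survives. Equation (17) with $\theta=1/2$ shows that the gap at $P=0$ is at least $\min(\hbar\Omega,\hbar\nu/2)-2\eta$.

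It remains to prove (iv). We use a projection argument of the kind applied to the lowest Landau level in Ref. [13]. In the stated units $m_*=1/2$, and the required parameters are

$$c=\frac{2}{\epsilon^2\ell^2},\quad s=\frac{\nu_0^2\ell^2}{2},\quad \omega=\frac{c-s}{2},\quad \alpha=\epsilon^2c^2,\quad \beta=\frac{s\nu^2}{c},\quad f=\epsilon^2c .$$

The ratio $\mu=\nu/c=\sqrt{1+\epsilon^2-s/c}$ tends to 1. Take $W=\sum_{i<j}w(\mathbf r_i-\mathbf r_j)$ with $w(\mathbf r)=(w_0/\ell)\,\varphi(r/\ell)$, where $\varphi\ge0$ is a fixed nonzero bounded profile of compact support. Let $G$ be the normalized Gaussian of variance $\mu\ell^2$, and choose $w_0$ so that $\int w(\mathbf r)G(x)\,d^2r=\gamma$. Then $w_0$ stays bounded and $\|w\|=O(1/\ell)$.

Let $\hat w$ be the average of $w$ over the vacuum of the two fast oscillators. In that vacuum, $\xi_1-\xi_2$ and $b(\Pi_1-\Pi_2)$ have variances $\mu\ell^2$ and $\ell^2/\mu$. Insert $x=\xi+bP$ and $y=Y+b\Pi$ into the Fourier integral of $w$. In terms of the relative momentum $p=(P_1-P_2)/2$, this gives $\langle p'|\hat w|p\rangle=\Gamma(p',p)/2\pi$, where

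$$\Gamma=e^{-\ell^2(p'-p)^2/2\mu}\int w(\mathbf r)\,e^{-i(p'-p)y}\,G\big(x-\ell^2(p+p')\big)\,d^2r . \tag{20}$$

The contact potential corresponds to $\Gamma\equiv\gamma$. Rescaling $\mathbf r$ by $\ell$ shows that $\Gamma$ is a uniformly bounded function of $(\ell p',\ell p)$ with uniformly bounded gradient. It equals $\gamma$ at the origin. Hence, for some constant $M$,

$$|\Gamma-\gamma|\le M\min\{1,\ell(|p|+|p'|)\}\le M\ell^{1/4}(1+|p|)^{1/4}(1+|p'|)^{1/4}.$$

The Cauchy–Schwarz inequality and $\int(1+|p|)^{-3/2}dp=4$ then give

$$|\langle\hat w-\gamma\delta\rangle|\le\frac{2M}{\pi}\,\ell^{1/4}\langle(1+|p|)^2\rangle .$$

Since $\gamma\ge0$, the sum of $(1+|p|)^2$ over all pairs is at most $M'(H_{\rm 1D}+M')$ for some constant $M'$. By min–max, the levels of $H'=\sum_ih_i+\sum_{i<j}\hat w_{ij}$ differ from those of $H_{\rm 1D}$ by $O(\ell^{1/4})$.

Next we compare $K$ with $H'$, letting $\hat w$ act as the identity on the fast oscillators. Put $X=w_{ij}-\hat w_{ij}$. Both terms lie between $0$ and $\|w\|$, so $\|X\|\le\|w\|$. Let $Q$ project onto states in which oscillator $i$ or $j$ is excited. By construction $(1-Q)X(1-Q)=0$, so $X=XQ+QX(1-Q)$. For normalized $\psi$,

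$$|\langle X\rangle|\le2\|w\|\,\|Q\psi\|\le\frac{\nu}{4N}\langle Q\rangle+\frac{4N\|w\|^2}{\nu}.$$

Sum over pairs using $Q\le a_i^\dagger a_i+a_j^\dagger a_j$, and add Eq. (17) with $\theta=1/4$. The result is

$$H'+\tfrac12\nu\mathcal N-S\le K\le H'+\tfrac32\nu\mathcal N+S, \tag{21}$$

where $S=4N\eta+2N^3\|w\|^2/\nu$. Because $\nu=2\mu/\epsilon^2\ell^2$, we have $S=O(\epsilon^2)$.

Both outer operators in Eq. (21) commute with $\mathcal N$. Their blocks with $\mathcal N\ge1$ lie above $Ne_0+\nu/2-S$, which diverges. For small $\epsilon$ and $\ell$, their $n$th levels therefore come from the block $\mathcal N=0$. There they equal $H'\mp S$ on one-dimensional states of the proper exchange symmetry. A last use of min–max gives Eq. (11).

For orientation, take $^{87}$Rb with $F=1$, $\omega=\omega_y=2\pi\times77$ Hz and $k_{\rm so}=1.25\ \mu{\rm m}^{-1}$, a frequency and coupling scale taken from Ref. [6]. For $\omega_x=1.05\,\omega$, the formulas give $k\simeq19.5\,k_{\rm so}\simeq24\ \mu{\rm m}^{-1}$ and $E_k/2\pi\hbar\simeq860$ Hz. The band error $\eta$ is below 3% of $E_k$, and $k\ell\simeq21$. A stiffer trap with $\omega=\omega_y=2\pi\times1$ kHz, $\omega_x=1.1\,\omega$ and $B'=6$ G/cm gives $k\simeq4\ \mu{\rm m}^{-1}$, $k\ell\simeq0.9$ and $E_k/2\pi\hbar\simeq46$ Hz. Gases have already been brought into the lowest Landau level with rotating anisotropic traps [14].

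The scheme has costs. The SOC is one-dimensional. The effective mass is large, so $E_k=|\zeta|\hbar^2k_{\rm so}^2/[2m(1+\epsilon^2)]$ grows as $|\zeta|$ rather than $\zeta^2$. The two band minima are displaced across the channel by about $2Fk\ell^2$, and their mutual interaction weakens once $k\ell\gtrsim1$. Result (iv) assumes soft potentials and fixed $N$, although (i)–(iii) do not. A Gaussian optical trap needs an outer wall to satisfy Eq. (3). Finally, a nonrotating trap anisotropy or an elliptical drive breaks the conservation of $K$. Such imperfections, and technical noise, are not covered by (i).

In conclusion, a GMF that rotates with the trap turns the resonance of Ref. [6] into a gauge-invariant SOC for interacting atoms. Its strength is at least $2|\zeta|k_{\rm so}$, and it coexists with a continuous spin-flip coupling. The collisional heating that accompanies linear modulation is excluded by an exact conservation law, at any interaction strength and any enhancement. For repulsive gases the SOC description has an explicit error bound, uniform in the atom number, which improves relative to the recoil energy as the resonance is approached.

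---

[1] L. D. Landau and E. M. Lifshitz, *Statistical Physics*, Part 1, §26.

[2] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[3] Z.-F. Xu, L. You, and M. Ueda, Phys. Rev. A **87**, 063634 (2013).

[4] B. M. Anderson, I. B. Spielman, and G. Juzeliūnas, Phys. Rev. Lett. **111**, 125301 (2013).

[5] X. Luo *et al.*, Sci. Rep. **6**, 18983 (2016).

[6] L.-N. Wu, X.-Y. Luo, Z.-F. Xu, M. Ueda, R. Wang, and L. You, Sci. Rep. **7**, 46756 (2017); arXiv:1607.07005.

[7] B. Shteynas, J. Lee, F. Ç. Top, J.-R. Li, A. O. Jamison, G. Juzeliūnas, and W. Ketterle, Phys. Rev. Lett. **123**, 033203 (2019); arXiv:1807.07041.

[8] D. Burba, M. Mackoit-Sinkevičienė, V. Novičenko, E. Witkowska, and G. Juzeliūnas, arXiv:2406.01619.

[9] D. Braun, arXiv:1002.1322.

[10] M. Linn, M. Niemeyer, and A. L. Fetter, Phys. Rev. A **64**, 023602 (2001); A. L. Fetter, Phys. Rev. A **75**, 013620 (2007).

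[11] S. Sinha and G. V. Shlyapnikov, Phys. Rev. Lett. **94**, 150401 (2005). This paper also identifies the Lieb–Liniger limit for spinless bosons in the channel.

[12] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV*, Sec. XIII.1. We use the consequence that an inequality between semibounded quadratic forms implies the same inequality between their $n$th min–max values.

[13] M. Lewin and R. Seiringer, J. Stat. Phys. **137**, 1040 (2009).

[14] R. J. Fletcher *et al.*, Science **372**, 1318 (2021).
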